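# Stable kernel bundles of every rank, and Grassmannians in moduli spaces of vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,H)$ be a smooth polarized complex variety of dimension $n\ge 2$. Brivio, Fallucca and Favale showed that, for certain special ranks $r$, the moduli space of $\mu_H$-stable bundles of rank $r$ and determinant $L$ contains a subvariety birational to $\mathrm{Gr}(r+1,H^0(L))$. We prove this for every possible rank, $n\le r\le h^0(L)-1$, whenever $L$ has large degree and lies in an explicit cone around $H$. The constant $n^{-1/(n-1)}$ defining the cone is optimal in every dimension. For high powers $L=dA$ of an arbitrary ample line bundle, we locate the threshold rank for stability, which has order $d^n$, up to an error $O(d)$.

## 1. Introduction

Let $X$ be a smooth complex projective variety of dimension $n\ge2$ and $H$ an ample line bundle. Put $h=H^n$ and $\deg F=c_1(F)\cdot H^{n-1}$. "Stable" means $\mu_H$-stable. We often write line bundles additively. We fix a smooth irreducible curve $C$ of genus $g\ge2$ which is a complete intersection of members of $|H|$. Such a curve exists after replacing $H$ by a multiple, which does not change stability.

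Let $L$ be a nontrivial globally generated line bundle, and put $D=\deg L$. A base point free subspace $W\subset H^0(L)$ of dimension $r+1$ defines a *kernel bundle* of rank $r$:
$$0\to M_W\to W\otimes\mathcal O_X\to L\to0 .$$
We write $M_L$ when $W=H^0(L)$. A general $W$ is base point free if $n\le r\le h^0(L)-1$, and for big $L$ no other rank is possible. The dual $E_W=M_W^*$ is generated by $r+1$ sections, has determinant $L$, and has Chern classes $\underline c=(c_1(L),\dots,c_1(L)^n)$. Let $\mathcal M^s_H(r,L,\underline c)$ be the moduli space of stable bundles with these invariants.

### Previous results

Brivio, Fallucca and Favale [BFF] assume that $L$ is big, that $r\ge n$, that $H^0(L)\to H^0(L|_C)$ is surjective, and that
$$D=rg+1\qquad\text{or}\qquad r+g+1\le D\le\min(2r,\,r+2g),\tag{1}$$
with $C$ non-hyperelliptic if $D=2r$. They prove that the general $E_W$ is stable, using [Mi] in the second case. They deduce that $\mathcal M^s_H(r,L,\underline c)$ contains a subvariety birational to $\mathrm{Gr}(r+1,H^0(L))$. For given $L$ and $H$, condition (1) allows at most $g+1$ ranks. Replacing $H$ by its multiples gives more, but still only $O(\sqrt D)$ of the ranks $r\le D$.

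For complete linear systems, Rekuski [Re] proved that $M_{dH+P}$ is stable for any fixed $P$ and $d\gg0$. This was conjectured by Ein, Lazarsfeld and Mustopa, who proved it for surfaces [ELM]. See [CL, JR, Sa] for sharper results on special varieties. If $A$ is ample but not proportional to $H$, then $M_{dA}$ can fail to be stable for all $d\gg0$ [DHJS].

For incomplete systems on $\mathbb P^n$, a question of Brenner [Br] was answered in [CMM, Co, MM]: the general $M_W$ is stable in every rank, except for five conics in $\mathbb P^2$. Miró-Roig and Salat-Moltó [MS, Question 1.2] asked which ranks give stable bundles on an arbitrary polarized variety, and treated many cases on products of two projective spaces. Castorena and Hitching [CH] treated general projective bundles over general curves. I know of no earlier result covering all ranks on an arbitrary variety.

### New results

Put $\theta_n=n^{-1/(n-1)}$, so that $\frac12\le\theta_n<1$.

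**Theorem A.**

1. *Let $\theta>\theta_n$. There is $D_0=D_0(X,H,\theta)$ with the following property. Let $L$ be any line bundle such that*
$$\deg L\ge D_0\qquad\text{and}\qquad L-\theta\,\frac{\deg L}{H^n}\,H\ \text{ is nef}.$$
*Then $L$ is very ample, and for **every** $r$ with $n\le r\le h^0(L)-1$, the bundle $M_W$ is stable for general $W\in\mathrm{Gr}(r+1,H^0(L))$.*

2. *For every $n\ge2$ and $0<\theta<\theta_n$, the same statement is false for some $(X,H)$ of dimension $n$.*

Part 1 applies to $L=dH+P$ for any fixed $P$ and $d\gg0$. It therefore answers the question of [MS] for all sufficiently high powers of any ample line bundle. It also applies to every $L$ of large degree if $X$ has Picard number one. In the complete case it extends the asymptotic theorem of [Re], over $\mathbb C$, from one direction to an open cone of directions.

Outside the cone, the answer is governed by the number
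$$R(L)=\frac{D}{-\mu_{\min}(M_L)} .$$
We have $R(L)\le h^0(L)-1$, with equality exactly when $M_L$ is semistable.

**Theorem B.** *There are positive constants $c,\kappa,m_0$, depending only on $(X,H)$, with the following properties. Let $L$ be globally generated with $H^0(L)\to H^0(L|_C)$ surjective, and let $n\le r\le h^0(L)-1$.*

1. *If $rg<D$ or $r<R(L)-cD$, then the general $M_W$ of rank $r$ is stable.*
2. *If $R(L)\le r<h^0(L)-1$, then no $M_W$ of rank $r$ is stable.*
3. *Any line bundle $L$ with $L-mH$ nef for some $m\ge m_0$ satisfies the hypotheses above, and has $R(L)\ge\kappa\, m^{n-1}D$.*

For $L=dA+P$ with $A$ an arbitrary ample line bundle, $R(L)$ and $h^0(L)$ thus both have order $d^n$. Theorem B leaves only $O(d)$ ranks undecided.

**Corollary C.** *Let $L$ be big, and let $(L,r)$ be as in Theorem A(1) or B(1). Then $\mathcal M^s_H(r,L,\underline c)$ is nonempty and contains a subvariety birational to $\mathrm{Gr}(r+1,H^0(L))$. If $n\ge3$ and $H^1(\mathcal O_X)=0$, this subvariety is a generically smooth irreducible component.*

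Theorem B contains the first case of (1) for every $L$. It contains the second case once $L-mH$ is nef for a suitable $m=m(X,H)$; we do not reprove that case for less positive $L$. The new content of Corollary C is stability. The passage from stability to moduli follows [BFF, MS, FM].

The main tool is Theorem 3.1. A subsheaf destabilizing the general $M_W$ must deform with $W$ in every direction. We show that this forces it to extend to a subsheaf of $M_L$ with the same degree and nearly the same corank.

## 2. Preliminary lemmas

"In codimension one" means outside a closed subset of codimension at least two. Degrees can be computed there, and homomorphisms into reflexive sheaves extend from there.

We use the following standard facts [HL, §§2.3, 3.1, 3.2]. Stability is open in families. The Harder–Narasimhan type is constant on a dense open subset of an irreducible base. Tensor products (modulo torsion) and finite pull-backs of semistable sheaves are semistable.

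We also use the usual Bertini statement. If a vector bundle of rank $s$ is generated by a space of sections, then $l<s$ general sections are pointwise independent in codimension one. Its dual form reads:

> **(G)** Let $Y$ be a vector space and $F\subset Y\otimes\mathcal O_X$ a saturated subsheaf of rank $s$. Let $U\subset Y$ be general of codimension $l<s$. Then $F\to (Y/U)\otimes\mathcal O_X$ is surjective in codimension one. Its kernel $F_U=F\cap(U\otimes\mathcal O_X)$ has rank $s-l$ and degree $\deg F$.

Write $V=H^0(L)$, and let $B(e)$ be the supremum of $h^0(A)$ over line bundles $A$ with $\deg A\le e$. The first lemma is essentially in [Re].

**Lemma 2.1.** *If $0\ne F\subset M_L$ has degree $-e$, then $e\ge1$ and $\operatorname{rk}F\le B(e)-1$.*

*Proof.* We may assume that $F$ is saturated. Let $Q=(V\otimes\mathcal O_X)/F$, and let $T\subset V$ be general of dimension $\operatorname{rk}Q-1$. In codimension one there is an exact sequence
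$$0\to T\otimes\mathcal O_X\to Q\to\det Q\to0.$$
Since $H^0(M_L)=0$, the map $V/T\to H^0(\det Q)$ is injective. Hence $h^0(\det Q)\ge\operatorname{rk}F+1\ge2$. Both claims follow, as $\deg Q=e$. ∎

Next we need a Le Potier–Simpson type bound which is linear in the rank. The proof uses the classical filtration by order of vanishing.

**Lemma 2.2.** *Suppose $H$ is globally generated. Let $a\ge0$ be an integer and $\mathcal E$ a torsion-free sheaf with $\mu_{\max}(\mathcal E)\le ah$. Then*
$$h^0(\mathcal E)\le h\binom{a+n}{n}\operatorname{rk}\mathcal E .$$

*Proof.* Choose a finite map $f:X\to\mathbb P^n$ with $f^*\mathcal O(1)=H$. It has degree $h$. Let $S$ be the maximal destabilizing subsheaf of $f_*\mathcal E$. Then $f^*S$ is semistable of slope $h\mu(S)$ and maps nontrivially to $\mathcal E$. So $\mu_{\max}(f_*\mathcal E)\le a$. Since $f_*\mathcal E$ has rank $h\operatorname{rk}\mathcal E$, we may assume $(X,H)=(\mathbb P^n,\mathcal O(1))$.

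Work on the open set where $\mathcal E$ is locally free. Let $K_0=H^0(\mathcal E)\otimes\mathcal O$. For $j\ge1$, let $K_j$ be the kernel of the map from $K_0$ to the bundle of $(j-1)$-jets of $\mathcal E$. Then $K_j=0$ for $j\gg0$, and $K_j/K_{j+1}\subset S^j\Omega^1\otimes\mathcal E$.

Let $r_j$ be the rank of $K_j/K_{j+1}$. As $\Omega^1$ is semistable of slope $-(n+1)/n$,
$$r_j\le\binom{j+n-1}{n-1}\operatorname{rk}\mathcal E,\qquad 0=\deg K_0\le\sum_j r_j\Big(a-j\,\frac{n+1}{n}\Big).$$
Since $\sum r_j=h^0(\mathcal E)$, we get $\sum jr_j\le\frac{na}{n+1}h^0(\mathcal E)$. Therefore
$$\frac{a+n+1}{n+1}\,h^0(\mathcal E)\le\sum_j(a+1-j)r_j\le\operatorname{rk}\mathcal E\sum_{j=0}^a(a+1-j)\binom{j+n-1}{n-1}=\binom{a+n+1}{n+1}\operatorname{rk}\mathcal E .$$
This is the claim. ∎

The third lemma says that cutting by a general subspace cannot make a sheaf very unstable.

**Lemma 2.3.** *Let $F\subset Y\otimes\mathcal O_X$ be saturated, of rank $s$ and degree $-e<0$, with $\mu_{\min}(F)\ge-u$. Let $m$ be an integer with $2e/u\le m\le s$. Then $\mu_{\min}(F_U)\ge-u$ for general $U\subset Y$ of codimension $s-m$.*

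*Proof.* For $1\le i\le s$, let $U$ be general of codimension $s-i$. By (G), $F_U$ has rank $i$ and degree $-e$. Let $P_U\subset F_U$ be the Harder–Narasimhan step comprising the slopes $\ge-u$. It maximizes the additive function $\chi=\deg+u\operatorname{rk}$ among subsheaves of $F_U$. Put
$$\rho_i=\operatorname{rk}(F_U/P_U),\qquad \gamma_i=\chi(P_U)-\chi(F_U)=\chi(P_U)+e-ui .$$
These numbers do not depend on the general $U$. We have $\gamma_i\ge0$, with equality if and only if $\rho_i=0$. In particular $\gamma_s=0$. Since $\deg P_U\le0$ and all slopes of $F_U/P_U$ are less than $-u$,
$$\rho_i<e/u.\tag{2}$$

*The sequence $\gamma_i$ is convex.* For $1<i<s$, take a general $U^+$ of codimension $s-i-1$ and general hyperplanes $U_1,U_2\subset U^+$. Put $U^-=U_1\cap U_2$. Each of these four subspaces is general in its Grassmannian. We have
$$\chi(P_{U_1})+\chi(P_{U_2})=\chi(P_{U_1}+P_{U_2})+\chi(P_{U_1}\cap P_{U_2})\le\chi(P_{U^+})+\chi(P_{U^-}).$$
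Thus $2\gamma_i\le\gamma_{i+1}+\gamma_{i-1}$. As $\gamma_s=0$, it follows that $\gamma_{i-1}>\gamma_i$ whenever $i\ge2$ and $\gamma_i>0$.

*If $\rho_i\ge1$ and $i-\rho_i\ge2$, then $\rho_{i-1}\ge\rho_i+1$.* Let $U'\subset U$ be a general hyperplane. The sheaf $P_U$ is saturated in $U\otimes\mathcal O_X$ and has rank at least two. By (G), $P'=P_U\cap(U'\otimes\mathcal O_X)$ has rank $\operatorname{rk}P_U-1$ and degree $\deg P_U$. For slope reasons $P_{U'}$ maps to zero in $F_U/P_U$, so $P_{U'}\subset P'$. Hence $\rho_{i-1}\ge\rho_i$. If equality held, then $P_{U'}=P'$, because $P_{U'}$ is saturated. This would give $\gamma_{i-1}=\gamma_i$, contradicting the previous paragraph.

Now suppose $\rho_m\ge1$. Let $j\ge0$ be minimal with $(m-j)-\rho_{m-j}\le1$; it exists because this inequality holds when $m-j=1$. Then $\rho_{m-j}\ge j+1$ and $\rho_{m-j}\ge m-j-1$. Adding and using (2) gives $m\le2\rho_{m-j}<2e/u$, a contradiction. ∎

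## 3. Transferring instability to the complete linear system

For real $y\ge0$ define the nondecreasing function
$$c_n(y)=\min_{a\in\mathbb Z,\ a>y}\ \frac{2}{a-y}\binom{a+n}{n}.$$

**Theorem 3.1.** *Suppose $H$ is globally generated. Let $n\le r\le h^0(L)-1$, and suppose that the general $M_W$ of rank $r$ is not stable. Then there is an exact sequence*
$$0\to\widetilde F\to M_L\to\widetilde G\to0$$
*with $e=-\deg\widetilde F\ge1$ and $\delta=-\deg\widetilde G\ge1$, such that*
$$\frac{\operatorname{rk}\widetilde G}{\delta}-c_n\Big(\frac{D}{rh}\Big)\ \le\ \frac rD\ \le\ \frac{\operatorname{rk}\widetilde F}{e}.$$

We start with an infinitesimal argument of the kind used in the Grauert–Mülich theorem.

**Lemma 3.2.** *There is a base point free $W\subset V$ of dimension $r+1$ with the following property. For every subsheaf $F\subset M_W$ and every linear map $\phi:W\to V$, the composite*
$$F\to W\otimes\mathcal O_X\xrightarrow{\ \phi\ }V\otimes\mathcal O_X\to L$$
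*lifts along the natural map $\pi:Q=(W\otimes\mathcal O_X)/F\to L$.*

*Proof.* Let $S\subset\operatorname{Hom}(\mathbb C^{r+1},V)$ be the open set of injections with base point free image. Consider the relative Quot scheme of the universal kernel bundle on $X\times S$. It is a countable union of smooth locally closed subvarieties $Z_i$. By generic smoothness, $Z_i\to S$ is smooth over a dense open set $S_i$, whose preimage may be empty. Choose $\iota\in\bigcap S_i$, and identify $\mathbb C^{r+1}$ with its image $W$.

The point $[M_W/F]$ lies in some $Z_i$, so the tangent vector $\phi\in T_\iota S$ lifts to $Z_i$. This gives a first-order deformation of $F$,
$$F_\epsilon\subset\ker\big(\iota+\epsilon\phi:W\otimes\mathcal O_X[\epsilon]\to L[\epsilon]\big).$$
Viewed as a deformation inside $W\otimes\mathcal O_X$, it defines a homomorphism $\psi:F\to Q$, with $\psi(f)=-f'\bmod F$ whenever $f+\epsilon f'\in F_\epsilon$. The equation $(\iota+\epsilon\phi)(f+\epsilon f')=0$ says that $\pi\psi(f)=\phi(f)$. ∎

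*Proof of Theorem 3.1.* Put $t=D/r$, and take $W$ as in Lemma 3.2. By openness of stability, $M_W$ is not stable. So there is an exact sequence of nonzero torsion-free sheaves
$$0\to F\to M_W\to G\to0,\qquad \mu_{\min}(F)\ge-t\ge\mu_{\max}(G).$$
Indeed, use the Harder–Narasimhan filtration if $M_W$ is not semistable, and a saturated subsheaf of slope $-t$ otherwise.

Put $s=\operatorname{rk}F$, $q=\operatorname{rk}G$, $e=-\deg F$ and $\delta=-\deg G$. By Lemma 2.1 and the slope inequalities,
$$1\le e\le ts,\qquad \delta\ge tq>0.\tag{3}$$

**Step 1: extending $F$.** Let $Q=(W\otimes\mathcal O_X)/F$. It is torsion-free of rank $q+1$ and degree $e$. The map $\pi$ extends to $Q^{**}\to L$, with kernel $G^{**}$. Since $H^0(G^{**})=0$, it identifies $H^0(Q^{**})$ with a subspace $\widetilde W$, where $W\subset\widetilde W\subset V$. Set
$$k=\dim V/\widetilde W,\qquad\widetilde F=\ker(\widetilde W\otimes\mathcal O_X\to Q^{**}),\qquad\widetilde G=M_L/\widetilde F.$$
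Then $F\subset\widetilde F\subset M_L$. The image of $\widetilde W\otimes\mathcal O_X$ in $Q^{**}$ contains $Q$. Hence
$$\deg\widetilde F=-e,\qquad\deg\widetilde G=-\delta,\qquad\operatorname{rk}\widetilde F\ge s,\qquad\operatorname{rk}\widetilde G=q+k .$$
By (3), it remains to prove that $k\le c_n(t/h)\,\delta$.

**Step 2: an auxiliary sheaf.** Fix an integer $a>t/h$, and put $u=ah+t>2t$. Choose a positive integer $b$ such that $m=2be/u$ is an integer. By (3), $l=bs-m$ is positive, and
$$\frac ml=\frac{2e}{su-2e}\le\frac{2t}{u-2t}=\frac{2t}{ah-t}.\tag{4}$$
Apply (G) and Lemma 2.3 to $F^{\oplus b}\subset W^{\oplus b}\otimes\mathcal O_X$. We obtain an $l$-dimensional quotient $T$ of $W^{\oplus b}$ such that
$$p:F^{\oplus b}\to T\otimes\mathcal O_X$$
is surjective in codimension one, and $K=\ker p$ has rank $m$ and $\mu_{\min}(K)\ge-u$.

**Step 3: $lk\le\dim\operatorname{Hom}(K,G^{**})$.** Identify $\operatorname{Hom}(T,V)$ with $\operatorname{Hom}(T\otimes\mathcal O_X,L)$, and consider the vector space
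$$\Pi=\{(\phi,\psi)\in\operatorname{Hom}(T,V)\oplus\operatorname{Hom}(F^{\oplus b},Q^{**}):\ \pi\psi=\phi p\}.$$
The projection $\Pi\to\operatorname{Hom}(T,V)$ is surjective, by Lemma 3.2 applied to each of the $b$ summands.

For $(\phi,\psi)\in\Pi$, the restriction $\psi|_K$ lands in $\ker\pi=G^{**}$. Suppose $\psi|_K=0$. Then $\psi$ factors through the image of $p$. As $Q^{**}$ is reflexive, the resulting map extends to a map $T\otimes\mathcal O_X\to Q^{**}$ lifting $\phi$. Hence $\phi(T)\subset\widetilde W$.

So the surjection $\Pi\to\operatorname{Hom}(T,V/\widetilde W)$ factors through the image of $\Pi$ in $\operatorname{Hom}(K,G^{**})$. This proves the inequality.

**Step 4: conclusion.** The sheaf $\mathcal Hom(K,G^{**})$ has rank $mq$ and $\mu_{\max}\le u-t=ah$. Step 3 and Lemma 2.2, followed by (4) and (3), give
$$k\le h\binom{a+n}{n}\frac{m}{l}\,q\le\frac{2}{a-t/h}\binom{a+n}{n}\,tq\le\frac{2}{a-t/h}\binom{a+n}{n}\,\delta .$$
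Minimize over $a$. ∎

## 4. Small ranks

The error term in Theorem 3.1 is at most $c_n(g/h)$ when $rg\ge D$. For the remaining ranks we restrict to $C$, as in [BFF].

**Proposition 4.1.** *If $H^0(L)\to H^0(L|_C)$ is surjective, $r\ge n$ and $rg<D$, then the general $M_W$ of rank $r$ is stable.*

*Proof.* We first show that every line bundle $\Lambda$ on $C$ of degree at least $rg+1$ is the determinant of a rank $r$ bundle $E$ with
$$H^1(E(-p))=0\quad\text{for all }p\in C.\tag{5}$$
Property (5) passes from $E$ to any bundle of the same rank containing $E$. By elementary modifications we may therefore assume $\deg\Lambda=rg+1$.

Fix $x\in C$. Choose $A_1,\dots,A_r\in\operatorname{Pic}^g(C)$ general subject to $\bigotimes A_i=\Lambda(-x)$. As $r\ge2$, each $A_i$ is general. So $H^1(A_i)=0$, the system $|A_i|$ consists of one divisor $Z_i$, and $|x+Z_i|$ is a base point free pencil.

The divisors $\sum Z_i$ move in a family of dimension $(r-1)g=\dim|\Lambda(-x)|$. This linear system has degree at least $2g$, so it is base point free. Hence $Z=x+\sum Z_i$ is reduced.

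Let $f_i$ be a rational function with polar divisor $x+Z_i$, and put
$$E=\mathcal O_C^{\oplus r}+\mathcal O_C\cdot(f_1,\dots,f_r)\subset\mathbb C(C)^{\oplus r}.$$
Then $E/\mathcal O_C^{\oplus r}\cong\mathcal O_Z$, so $\det E=\Lambda$. The bundle $E$ contains $\bigoplus\mathcal O_C(Z_i)$, so $H^1(E)=0$. It is also globally generated, and (5) follows.

Now take $\Lambda=L|_C$. Condition (5) is open. Since $g\ge2$, every bundle on $C$ deforms to a stable one with the same determinant. So we may take $E$ stable and globally generated. Then $r+1$ general sections generate $E$, and dualizing gives a surjection $\mathcal O_C^{\oplus r+1}\to L|_C$ with stable kernel. By openness and the surjectivity of restriction, $M_W|_C$ is stable for general $W$.

Finally let $F\subset M_W$ have rank $s$, with $0<s<r$. The map $\det F\to\bigwedge^sM_W$ vanishes to some order $j\ge0$ along $C$. As $I_C^j/I_C^{j+1}$ is a sum of copies of $\mathcal O_C(-jH)$, we get a nonzero map
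$$(\det F)(jH)|_C\to\textstyle\bigwedge^sM_W|_C.$$
If $j>0$, semistability of the target gives $\mu(F)<\mu(M_W)$. If $j=0$, the map has decomposable values. It then defines a rank $s$ subbundle of $M_W|_C$ of degree at least $\deg F$, and again $\mu(F)<\mu(M_W)$. ∎

## 5. Proof of Theorem A(1)

The statement is unchanged if $H$ is replaced by a multiple, so in this section $H$ is very ample. Implied constants depend only on $(X,H,\theta)$. Put
$$\alpha=\frac1{n!\,h^{n-1}},\qquad\beta=-\frac{K_X\cdot H^{n-1}}{2\,(n-1)!\,h^{n-1}} .$$
Riemann–Roch gives
$$h^0(mH)=\alpha(mh)^n+\beta(mh)^{n-1}+O(m^{n-2}).\tag{6}$$
The following matching upper bound is due to Rekuski [Re, §3]. We include a short proof.

**Lemma 5.1.** *For $e\ge1$ we have $B(e)\le\alpha e^n+\beta e^{n-1}+O(e^{n-2})$.*

*Proof.* Let $\deg A\le e$, and put $y=e/h$. Filtering $H^0(A)$ by powers of $I_C$ gives
$$h^0(A)\le\sum_{0\le j\le y}\binom{j+n-2}{n-2}\,h^0\big(A(-jH)|_C\big).$$
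The last factor is at most $e-jh+1-g$ if $e-jh\ge2g-1$. It is at most $g$ for the boundedly many other $j$. Hence
$$h^0(A)\le\sum_{0\le j\le y}\binom{j+n-2}{n-2}\big(h(y-j)+1-g\big)+O(e^{n-2}).$$
The function $\sum_{0\le j\le y}\binom{j+n-2}{n-2}(y-j)$ equals $\binom{y+n-1}{n}$ at integers $y\ge0$ and is linear between them. So the right-hand side is
$$\frac{h\,y^n}{n!}+\Big(\frac{(n-1)h}{2}+1-g\Big)\frac{y^{n-1}}{(n-1)!}+O(e^{n-2}).$$
Conclude by adjunction: $2g-2=K_X\cdot H^{n-1}+(n-1)h$. ∎

The idea of generating $M_L$ by a smaller kernel bundle comes from [ELM].

**Lemma 5.2.** *If $m\ge1$ and $L-mH$ is $0$-regular with respect to $H$, then multiplication $H^0(L-mH)\otimes M_{mH}\to M_L$ is surjective.*

*Proof.* On the fibre at $x$ this is the map
$$H^0(L-mH)\otimes H^0(I_x(mH))\to H^0(I_x\otimes L).$$
By Mumford's theorem [La, Theorem 1.8.5], $L-H$ is $0$-regular and $H^0(L-mH)\otimes H^0((m-1)H)\to H^0(L-H)$ is surjective. So it suffices to show that $J\otimes H^0(L-H)\to H^0(I_x\otimes L)$ is surjective, where $J=H^0(I_x(H))$.

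The Koszul complex
$$\cdots\to\textstyle\bigwedge^2J\otimes L(-2H)\to J\otimes L(-H)\to I_x\otimes L\to0$$
is exact away from $x$, and its last map is surjective. Also $H^i(L-(i+1)H)=0$ for $i\ge1$. The homology sheaves have no higher cohomology, so chasing through the complex gives the claim. ∎

Write $x_+=\max(x,0)$. The next lemma is where $\theta_n$ enters.

**Lemma 5.3.** *Let $\theta_n<\sigma<1$. Define $\Psi(z)=\big(\sigma^n-(\sigma-z)_+^n\big)/z$ for $0<z\le1$, and $\Psi(0)=n\sigma^{n-1}$. There is $\eta>0$ such that $\Psi(z)\ge(1-z)^{n-1}+\eta$ on $[0,1]$.*

*Proof.* By continuity it suffices to show $\Psi(z)>(1-z)^{n-1}$. For $z\le\sigma$, the number $\Psi(z)$ is the mean of the convex function $nx^{n-1}$ on $[\sigma-z,\sigma]$. Using $\theta_n\ge\frac12$, we get
$$\Psi(z)\ge n(\sigma-z/2)^{n-1}>n\theta_n^{n-1}(1-z)^{n-1}=(1-z)^{n-1}.$$
For $z\ge\sigma>\frac12$, we have $z(1-z)^{n-1}\le2^{-n}<\sigma^n=z\Psi(z)$. ∎

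*Proof of Theorem A(1).* Fix $\sigma$ with $\theta_n<\sigma<\min(\theta,1)$, and put $m=\lceil\sigma D/h\rceil$. For large $D$, the nefness hypothesis makes $L-(m+i)H-K_X$ ample for all $i\le n$. By Kodaira vanishing, $L-mH$ is $0$-regular. Hence $L$ is very ample and $0$-regular. The Koszul resolution of $I_C$ then shows that $H^0(L)\to H^0(L|_C)$ is surjective.

Suppose the general $M_W$ of some rank $r$ is not stable. By Proposition 4.1, $D/r\le g$. Theorem 3.1 gives $\widetilde F$ and $\widetilde G$ with $e+\delta=D$ and
$$\frac{\operatorname{rk}\widetilde G}{\delta}-\frac{\operatorname{rk}\widetilde F}{e}\le c_n(g/h).\tag{7}$$
Put $z=\delta/D$. By Lemmas 2.1 and 5.1,
$$\frac{\operatorname{rk}\widetilde F}{e}\le\alpha D^{n-1}(1-z)^{n-1}+O(D^{n-2}).\tag{8}$$

To bound $\operatorname{rk}\widetilde G$ from below, define
$$\varphi(x)=\alpha\big((mh)^n-(mh-x)_+^n\big)\qquad(x\ge0).$$
This function is nondecreasing and concave with $\varphi(0)=0$, hence subadditive.

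Let $G'$ be a quotient of $M_{mH}$ of degree $-\delta'\le-1$. Its kernel has degree $-(mh-\delta')$. By Lemma 2.1, $\delta'\le mh$ and
$$\operatorname{rk}G'\ge h^0(mH)-B(mh-\delta').$$
This also holds when the kernel is zero, as $B(0)=1$. By (6) and Lemma 5.1, the right-hand side is at least $\varphi(\delta')-O(\delta'm^{n-2})$. Since $\varphi(\delta')\ge\alpha\delta'(mh)^{n-1}$, there is a constant $c'=c'(X,H)$ with
$$\operatorname{rk}G'\ge(1-c'/m)\,\varphi(\delta').\tag{9}$$
We may assume $m>c'$.

By Lemma 5.2, $\widetilde G$ has a filtration whose graded pieces are quotients of $M_{mH}$. The degrees of the pieces of negative degree sum to at most $-\delta$. Apply (9) to those pieces, and use subadditivity and $mh\ge\sigma D$:
$$\frac{\operatorname{rk}\widetilde G}{\delta}\ge\Big(1-\frac{c'}m\Big)\frac{\varphi(\delta)}{\delta}\ge\Big(1-\frac{c'}m\Big)\alpha D^{n-1}\Psi(z)\ge\alpha D^{n-1}\Psi(z)-O(D^{n-2}).$$
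Together with (7), (8) and Lemma 5.3, this gives
$$\alpha\eta D^{n-1}\le c_n(g/h)+O(D^{n-2}).$$
This fails for $D\ge D_0(X,H,\theta)$, independently of $r$. ∎

## 6. Proofs of Theorem B and Theorem A(2)

*Proof of B(1).* The case $rg<D$ is Proposition 4.1, so assume $D/r\le g$. Choose $\nu\ge1$ with $\nu H$ globally generated, and set
$$c=\nu^{n-1}c_n\big(g/(\nu h)\big).$$
Suppose the general $M_W$ is not stable. Apply Theorem 3.1 to $\nu H$ and convert back to $H$-degrees. We obtain a quotient $\widetilde G$ of $M_L$ of degree $-\delta<0$ with $\operatorname{rk}\widetilde G/\delta\le r/D+c$. Since $\mu(\widetilde G)\ge\mu_{\min}(M_L)$, we also have $\operatorname{rk}\widetilde G/\delta\ge R(L)/D$. Hence $r\ge R(L)-cD$. ∎

*Proof of B(2).* There is an exact sequence
$$0\to M_W\to M_L\to(V/W)\otimes\mathcal O_X\to0,\qquad V/W\ne0.$$
Let $G$ be a stable torsion-free quotient of $M_L$ of slope $\mu_{\min}(M_L)<0$. The map $M_W\to G$ is nonzero, since otherwise $G$ would be globally generated. The hypothesis $r\ge R(L)$ says that $\mu(M_W)\ge\mu(G)$.

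If $M_W$ were stable, the map would therefore induce an isomorphism $M_W\cong G^{**}$. This would split the sequence, contradicting $H^0(M_L)=0$. ∎

*Proof of B(3).* For large $m$, the hypotheses on $L$ follow from Kodaira vanishing as in §5. Since $R(L)$ does not change when $H$ is rescaled, we may assume for the inequality that $H$ is very ample.

There is a constant $j_0$ such that $L-m'H$ is $0$-regular for $m'=\lfloor m\rfloor-j_0$. For large $m$, the bundle $M_{m'H}$ is stable by Theorem A(1). Lemma 5.2 then gives $\mu_{\min}(M_L)\ge\mu(M_{m'H})$. So, for a suitable $\kappa>0$,
$$R(L)\ge D\,\frac{h^0(m'H)-1}{m'h}\ge\kappa\,m^{n-1}D .\qquad∎$$

*Proof of Theorem A(2).* As in [DHJS], we destabilize $M_L$ by the kernel bundle of a smaller line bundle. Let $X$ be the blow-up of $\mathbb P^n$ at a point, with hyperplane class $\ell$ and exceptional divisor $\Sigma$. Choose rational numbers $\lambda\in(\theta,\theta_n)$ and $0<\varepsilon\ll1$, and put
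$$H=\ell-\varepsilon\Sigma,\qquad A=\ell-\lambda\varepsilon\Sigma .$$
Rescaling $H$ changes neither the nefness condition nor $R(L)$, so we may compute with this $\mathbb Q$-divisor. We have
$$H^n=1-\varepsilon^n,\quad \deg A=1-\lambda\varepsilon^n,\quad A^n=1-\lambda^n\varepsilon^n,\quad\deg\Sigma=\varepsilon^{n-1}.$$
For small $\varepsilon$, the number $\theta'=\theta\deg A/H^n$ is less than $\lambda$. Hence $A-\theta'H=(1-\theta')\ell-(\lambda-\theta')\varepsilon\Sigma$ is nef. So $L=dA$ satisfies the hypotheses of part 1 for all large and sufficiently divisible $d$.

The line bundle $L-\Sigma$ is globally generated. The quotient $M_L/M_{L-\Sigma}$ has degree $-\varepsilon^{n-1}$ and rank
$$h^0(L)-h^0(L-\Sigma)=\binom{d\lambda\varepsilon+n-1}{n-1}.$$
Since $h^0(L)\sim A^nd^n/n!$, it follows that
$$\limsup_{d\to\infty}\frac{R(L)}{h^0(L)}\le n\lambda^{n-1}\,\frac{1-\lambda\varepsilon^n}{1-\lambda^n\varepsilon^n}\le n\lambda^{n-1}<1 .$$
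By Theorem B(2), for a positive proportion of the ranks no $M_W$ is stable. ∎

## 7. Moduli spaces

*Proof of Corollary C.* Let $\mathcal G\subset\mathrm{Gr}(r+1,V)$ be the open set of base point free $W$ with $E_W$ stable. We have shown that it is nonempty. The dual of the universal kernel bundle gives a morphism $\Phi:\mathcal G\to\mathcal M^s_H(r,L,\underline c)$.

By Kawamata–Viehweg vanishing, $H^i(L^{-1})=0$ for $i<n$. The sequence
$$0\to L^{-1}\to W^*\otimes\mathcal O_X\to E_W\to0\tag{10}$$
therefore gives $H^0(E_W)=W^*$, so (10) is the evaluation sequence of $E_W$. Dualizing it recovers $W$ as the image of $H^0(E_W)^*\to H^0(L)$. Thus $\Phi$ is injective. In characteristic zero it is then birational onto the closure of its image.

Now let $n\ge3$ and $H^1(\mathcal O_X)=0$. The defining sequence of $M_W$ and its twist by $L^{-1}$ give
$$H^1(M_W)=V/W,\qquad H^2(M_W\otimes L^{-1})=0.$$
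Tensoring (10) with $M_W$ yields a surjection $W^*\otimes V/W\to H^1(\mathcal End\,E_W)$. So the tangent space of the moduli space at $[E_W]$ has dimension at most $\dim\mathcal G$. As $\Phi$ is injective, the local dimension there is at least $\dim\mathcal G$. Hence the moduli space is smooth of dimension $\dim\mathcal G$ along $\Phi(\mathcal G)$, and the closure of $\Phi(\mathcal G)$ is an irreducible component. ∎

The method gives explicit bounds when $B(e)$ is known.

**Example.** *Let $X$ be a K3 surface with $\operatorname{Pic}X=\mathbb ZH$ and $h\ge4$. Let $L=dH$ with $d\ge19$. Then for every $r$ with $2\le r\le d^2h/2+1$, the general $E_W$ is stable, and $\mathcal M^s_H(r,L,\underline c)$ contains a subvariety birational to $\mathrm{Gr}(r+1,H^0(L))$.*

Indeed, $H$ is very ample, $g=h/2+1$ and $H^1(L-H)=0$. Taking $a=3$ in the definition of $c_2$ gives $c_2(g/h)\le c_2(3/4)\le80/9$. If some rank failed, (7) would hold with $e=jh$ for some $0<j<d$. Since $B(jh)=j^2h/2+2$, Lemma 2.1 gives
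$$\frac{\operatorname{rk}\widetilde F}{e}\le \frac j2+\frac1h,\qquad \frac{\operatorname{rk}\widetilde G}{\delta}\ge\frac{d+j}2 .$$
So $d/2-1/4\le80/9$, which forces $d\le18$.
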